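\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\cS{{\mathcal S}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\Ric{{\rm Ric}}
\def\tr{{\rm tr}}
\def\ddb{\sqrt{-1}\,\partial\bar\partial}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}

\title{A short proof of the La Nave--Tian theorems\\ on the continuity equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

La Nave and Tian \cite{LT} proposed an elliptic substitute for the K\"ahler--Ricci flow in the
Analytic Minimal Model Program (see also \cite{Ru}). They determined how long its solution exists
and what the limit is when the volume does not collapse. In this note we derive both results from
a single a priori estimate, which holds from the initial time to the singular time.

Let $(M,\omega_0)$ be a compact connected K\"ahler manifold of complex dimension $n$, and normalize
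$c_1(M)=[\Ric(\omega_0)]$. The equation in question is
\begin{equation}\label{eq:main}
\omega\,=\,\omega_0-t\,\Ric(\omega).
\end{equation}
A solution is a K\"ahler metric in the class $[\omega_0]-t\,c_1(M)$, so we put
$$T\,=\,\sup\{\,t\,|\,[\omega_0]-t\,c_1(M)\ \text{is a K\"ahler class}\,\}\in(0,\infty].$$

\begin{theo}[\cite{LT}]\label{th:1}
For each $t\in[0,T)$, equation \eqref{eq:main} has a unique solution $\omega_t$.
The family $\omega_t$ is smooth on $M\times[0,T)$.
\end{theo}

Smoothness is meant jointly in space and time, including at $t=0$.

Recall that a K\"ahler current is a closed $(1,1)$-current which dominates a positive multiple of
$\omega_0$. The base locus, or non-K\"ahler locus, of a class is the set of points near which no
K\"ahler current in the class is smooth. For a nef and big $\RR$-divisor on a projective manifold,
it is the non-ample locus $B_+$ used in \cite{LT} (see \cite[Proposition 2.4]{CT}).

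\begin{theo}[\cite{LT}]\label{th:2}
Suppose that $T<\infty$ and that $\alpha=[\omega_0]-T\,c_1(M)$ has $\alpha^n>0$. As $t\to T$, the
whole family $\omega_t$ converges weakly to a closed positive current $\omega_T\in\alpha$.
The base locus $\cS$ of $\alpha$ is a proper subvariety. On $M\backslash\cS$ the convergence is in
$C^\infty_{\rm loc}$, and $\omega_T$ is a smooth K\"ahler metric with
\begin{equation}\label{eq:limit}
\omega_T\,=\,\omega_0-T\,\Ric(\omega_T).
\end{equation}
\end{theo}

The shortest route to these theorems that we know from the literature treats three ranges of $t$
separately. For fixed $t\in(0,T)$, one goes through the theorem of Aubin and Yau \cite{Au,Ya}, as
Sherman and Weinkove do in the Hermitian setting \cite{SW2}. This gives no information at $t=0$,
where ellipticity is lost. Near that end, solutions are constructed by an iteration scheme in
\cite{JMR} and \cite{LT}. Near $T$, the estimates are derived again with new reference metrics.
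The limit is then identified by an integral estimate on the time derivative \cite{LT}, or by
monotonicity \cite{LTZ}.

Here Lemma \ref{lem:main} covers all three ranges, with $\omega_0$ as the only reference metric.
It rests on a remark which can be read off from \eqref{eq:main}: {\it a vector which is longer for
$\omega$ than for $\omega_0$ has negative Ricci curvature}. Because of this, Bochner's formula for
one vector field replaces the trace inequalities of Aubin--Yau and Chern--Lu, and the factor $1/t$
never enters the estimate. We need no iteration scheme and no second round of estimates.
Smoothness at $t=0$ follows by differentiating the equation; the time derivatives at $t=0$ are not
estimated in \cite{LT} or \cite{SW2}.

Our proof of Theorem \ref{th:1} quotes only linear elliptic theory and the Implicit Function
Theorem. In particular, it assumes neither the Aubin--Yau theorem nor the estimates of Calabi or
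Evans--Krylov. Theorem \ref{th:2} needs one more input, the K\"ahler version of Kodaira's lemma,
which is also quoted in \cite{LT}.

Most of the individual devices are known. The continuity argument at fixed $t$ is that of
\cite{Au,Ya}. Singular barriers go back to Tsuji \cite{Ts} (cf. \cite{TZ}). Using an extremal
vector in place of a trace is familiar from Schwarz lemmas (e.g., \cite{Ni}), and Berman \cite{Be}
obtained a Laplacian bound which is uniform in the limit corresponding to $t\to0$.
The monotonicity in Lemma \ref{lem:mono} is due to La Nave, Tian and Zhang \cite{LTZ}.
Lemma \ref{lem:high} is Calabi's estimate \cite{Ca}, computed as in \cite{PSS} and localized as
in \cite{SW1}; see \cite{LSS} for \eqref{eq:main} with $t$ bounded away from $0$.
Lemma \ref{lem:zero} adapts the usual method of commuting vector fields through a degenerate
elliptic equation. Our contribution is the short, uniform argument assembled from these devices.

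Section 2 contains the estimates and the proof of Theorem \ref{th:1}. In Section 3, we deduce
Theorem \ref{th:2} from the same estimates.

\section{Existence up to the maximal time}

We begin with the scalar form of \eqref{eq:main}. Put $\rho=\Ric(\omega_0)$ and
$$\theta_t(u)\,=\,\omega_0-t\rho+t\,\ddb u.$$
For $t>0$ and a real function $f\in C^\infty(M)$, consider the following equation for
$u\in C^\infty(M)$:
\begin{equation}\label{eq:ma}
\omega^n\,=\,e^{u+f}\,\omega_0^n,\qquad \omega=\theta_t(u)>0.
\end{equation}
It implies
\begin{equation}\label{eq:ric}
t\,\Ric(\omega)\,=\,\chi-\omega,\qquad \chi=\omega_0-t\,\ddb f.
\end{equation}
For $f=0$, this is \eqref{eq:main}. Conversely, if $\omega$ solves \eqref{eq:main} and
$u=\log(\omega^n/\omega_0^n)$, then $\omega=\theta_t(u)$, so $u$ solves \eqref{eq:ma} with $f=0$.

\begin{lemm}\label{lem:mono}
Let $u_s$ and $u_t$ solve \eqref{eq:ma} with $f=0$ at times $0<s\le t$. Then
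$$u_t-n\log t\,\le\,u_s-n\log s.$$
In particular, there is at most one solution at each time.
\end{lemm}

\begin{proof}
At a maximum point of $u_t-u_s$,
$$t^{-1}\theta_t(u_t)-s^{-1}\theta_s(u_s)\,=\,(t^{-1}-s^{-1})\,\omega_0+\ddb(u_t-u_s)\,\le\,0.$$
Comparing determinants there gives $\max(u_t-u_s)\le n\log(t/s)$.
\end{proof}

Let $0<\tau<\infty$. By a {\it barrier} for $\tau$, we mean a continuous function
$\psi:M\to[-\infty,0]$ such that $U=\{\psi>-\infty\}$ is non-empty, $\psi$ is smooth on $U$, and
$\theta_\tau(\psi)\ge\epsilon\,\omega_0$ on $U$ for some $\epsilon\in(0,1]$.
Since $\theta_t(\psi)$ is affine in $t$ and equals $\omega_0$ at $t=0$, the same inequality holds
for all $t\in[0,\tau]$. Hence any solution of \eqref{eq:ma} with $t\le\tau$ satisfies
\begin{equation}\label{eq:barrier}
t\,\ddb(u-\psi)\,\le\,\omega-\epsilon\,\omega_0\quad{\rm on}\ U.
\end{equation}
If $\tau<T$, then $[\omega_0]-\tau c_1(M)$ is K\"ahler by convexity, and the
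$\partial\bar\partial$-lemma provides a barrier with $U=M$.

Fix a finite cover of $M$ by holomorphic charts, each relatively compact in a larger chart.
Write $g_{i\bar j}$, $\nabla$, $|\cdot|$ and $\Delta=g^{k\bar l}\partial_k\partial_{\bar l}$ for the
components, connection, norm and Laplacian of $\omega$, and $|\cdot|_0$ for the norm of $\omega_0$.
The trace of the coordinate formula for the curvature of a K\"ahler metric is
\begin{equation}\label{eq:curv}
\Delta(g_{i\bar j})\,=\,g^{k\bar l}g^{p\bar q}\,\partial_kg_{i\bar q}\,\partial_{\bar l}g_{p\bar j}
-R_{i\bar j}.
\end{equation}
For a $(1,0)$-vector field $\xi\ne0$ with constant coefficients, this is Bochner's formula
$\Delta|\xi|^2=|\nabla\xi|^2-\Ric(\xi,\bar\xi)$. As
$\big|\partial|\xi|^2\big|\le|\nabla\xi|\,|\xi|$, we get
\begin{equation}\label{eq:bochner}
\Delta\log|\xi|^2\,\ge\,0\quad{\rm wherever}\quad\Ric(\xi,\bar\xi)\le0.
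\end{equation}

In the next two lemmas, $\psi$ is a barrier for $\tau$ and $u$ solves \eqref{eq:ma} for some
$t\in(0,\tau]$. Constants may depend on $(M,\omega_0)$, $\tau$, $\psi$ and bounds for $f$ and its
derivatives. They do not depend on $t$ or $u$.

\begin{lemm}\label{lem:main}
On $U$, we have $\psi-C\le u\le C$ and
$$C^{-1}e^{C\psi}\,\omega_0\,\le\,\omega\,\le\,C\,e^{-C\psi}\,\omega_0.$$
\end{lemm}

\begin{proof}
At a maximum of $u$, we have $\omega\le\omega_0-t\rho\le C\omega_0$, so $u\le C$ by \eqref{eq:ma}.
The minimum of $u-\psi$ is attained in $U$. There $\omega\ge\epsilon\,\omega_0$ by
\eqref{eq:barrier}, so $u-\psi\ge u\ge-C$. This proves the bounds on $u$.

Choose $B\ge0$ such that $\ddb\log|\xi|_0^2\le B\omega_0$ for every constant field $\xi\neq0$ in
every chart. This is possible by compactness, since the left side is unchanged when $\xi$ is
scaled. Put $A=(B+1)/\epsilon$ and
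$$H\,=\,\log\frac{|\xi|^2}{|\xi|_0^2}-A\,t\,(u-\psi).$$
As a function on the projectivized tangent bundle, $H$ attains its maximum at some $(x,[\xi])$
with $x\in U$. We claim that $|\xi|^2\le C|\xi|_0^2$ there.

If $\Ric(\xi,\bar\xi)\ge0$, the claim is immediate from \eqref{eq:ric}. Otherwise, extend $\xi$ as a
constant field in a chart. By \eqref{eq:bochner} and \eqref{eq:barrier}, we have at $x$
$$0\,\ge\,\Delta H\,\ge\,-B\,\tr_\omega\omega_0-A\,(n-\epsilon\,\tr_\omega\omega_0)
\,=\,\tr_\omega\omega_0-An.$$
Thus the eigenvalues of $\omega$ with respect to $\omega_0$ at $x$ are at least $1/(An)$.
Their product is $e^{u+f}\le C$, so each is bounded above, and the claim follows.

Since $u-\psi\ge-C$, the claim gives $\max H\le C$. Therefore, on all of $U$,
$$\omega\,\le\,C\,e^{At(u-\psi)}\,\omega_0\,\le\,C'\,e^{-A\tau\psi}\,\omega_0.$$
The lower bound on $\omega$ follows from this and $\omega^n\ge C^{-1}e^\psi\,\omega_0^n$.
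\end{proof}

From now on, $\partial^k$ denotes any spatial derivative of order $k$ in one of the fixed charts.

\begin{lemm}\label{lem:high}
On any compact set $K\subset U$, we have for all $k\ge0$
$$|\partial^kg_{i\bar j}|+|\partial^kg^{i\bar j}|+|\partial^ku|\,\le\,C_{K,k}\,t^{-k/2}.$$
\end{lemm}

\begin{proof}
Fix $r>0$ so small that each $x\in K$ is the center of a closed coordinate ball of radius
$r\sqrt\tau$ contained in a fixed compact subset of $U$. Pull back $\omega/t$ and $\chi/t$ to the
closed unit ball of $\CC^n$ by
\begin{equation}\label{eq:scale}
y\,\mapsto\,x+r\sqrt t\,y,
\end{equation}
and call the results $\omega$ and $\chi$ for the rest of this proof. By Lemma \ref{lem:main},
$\omega$ is uniformly equivalent to the Euclidean metric. Moreover, $\chi$ is uniformly bounded in
every $C^k$, and $\Ric(\omega)=\chi-\omega$. It suffices to bound all $y$-derivatives of
$g_{i\bar j}$ at $y=0$, because $u$ is recovered from the determinant by \eqref{eq:ma}.

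Regard the Christoffel symbols $\Gamma^p_{ij}=g^{p\bar q}\partial_ig_{j\bar q}$ as a tensor, namely
the difference between $\nabla$ and the Euclidean connection. Then
$\nabla_{\bar l}\Gamma^p_{ij}=-R_{i\bar lj}{}^p$, and the second Bianchi identity gives
$$g^{k\bar l}\nabla_k\nabla_{\bar l}\Gamma^p_{ij}\,=\,-\nabla_iR_j{}^p
\,=\,-g^{p\bar q}\,\nabla_i\chi_{j\bar q}.$$
The right side has norm at most $C(1+|\Gamma|)$. Interchanging $\nabla_k$ and $\nabla_{\bar l}$
adds only contractions of $\Gamma$ with the bounded tensor $\Ric$. So, with
$Q^2=|\nabla^{1,0}\Gamma|^2+|\nabla^{0,1}\Gamma|^2$,
$$\Delta|\Gamma|^2\,\ge\,Q^2-C(1+|\Gamma|^2).$$
Let $0\le\eta\le1$ be a cut-off function supported in $\{|y|<1\}$ and equal to $1$ on
$\{|y|\le1/2\}$. Then
$$\Delta(\eta^2|\Gamma|^2)\,\ge\,\eta^2Q^2-C\eta\,Q\,|\Gamma|-C(1+|\Gamma|^2)
\,\ge\,-C'(1+|\Gamma|^2).$$
Also $\Delta\sum_ig_{i\bar i}\ge C^{-1}|\Gamma|^2-C$ by \eqref{eq:curv}, and
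$\Delta|y|^2\ge C^{-1}$. Taking first $A_1$ and then $A_2$ large, we see that
$$\eta^2|\Gamma|^2+A_1\sum_ig_{i\bar i}+A_2|y|^2$$
is $\Delta$-subharmonic. It is uniformly bounded on $\{|y|=1\}$, hence on the ball.
This bounds the first derivatives of $g_{i\bar j}$ on $\{|y|\le1/2\}$.

There, \eqref{eq:curv} with $R_{i\bar j}=\chi_{i\bar j}-g_{i\bar j}$ is a uniformly elliptic linear
equation for each function $g_{i\bar j}$, with Lipschitz coefficients and bounded right side.
The interior $W^{2,p}$-estimate \cite[Theorem 9.11]{GT} bounds $g_{i\bar j}$ in $C^{1,1/2}$ on a
smaller ball. Schauder estimates for the same equation then improve a $C^{k,1/2}$-bound to a
$C^{k+1,1/2}$-bound on a smaller ball, for each $k\ge1$.
\end{proof}

We can now solve \eqref{eq:main}. Fix $t\in(0,T)$ and a barrier $\psi$ for $t$ with $U=M$. Let
$$E\,=\,\{\,f\in C^\infty(M)\,|\,\eqref{eq:ma}\ \text{is solvable}\,\}.$$
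This set is non-empty, because $u=\psi$ is a solution for
$f=\log(\theta_t(\psi)^n/\omega_0^n)-\psi$. It is closed in $C^\infty(M)$ by Lemmas \ref{lem:main}
and \ref{lem:high} and the Arzel\`a--Ascoli theorem. The map
$u\mapsto u-\log(\theta_t(u)^n/\omega_0^n)$ has linearization
$$L\,=\,1-t\Delta,$$
which is an isomorphism $C^{k+2,1/2}(M)\to C^{k,1/2}(M)$ for every $k\ge0$. So $E$ is open, by the
Implicit Function Theorem and Schauder regularity. Hence $E=C^\infty(M)$, and in particular
$0\in E$.

Let $u_t$ be the solution for $f=0$, which is unique by Lemma \ref{lem:mono}. By uniqueness and the
Implicit Function Theorem with $t$ as a parameter, $u(x,t)=u_t(x)$ is smooth on $M\times(0,T)$.
Only the behavior at $t=0$ is left.

\begin{lemm}\label{lem:zero}
For $0<\tau<T$, every space-time derivative of $u$ is bounded on $M\times(0,\tau]$.
\end{lemm}

\begin{proof}
Call a smooth function $w(x,t)$, where $0<t\le\tau$ and $x$ ranges over $M$ or a chart, {\it tame}
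if $|\partial^kw|\le C_k\,t^{-k/2}$ for all $k\ge0$. Tame functions are bounded and form an algebra.
This algebra contains the functions which are smooth up to $t=0$. By Lemma \ref{lem:high}, it also
contains $u$, $g_{i\bar j}$ and $g^{i\bar j}$. We use two facts:
\begin{enumerate}
\item[(a)] If $w$ is tame, then so is $t\,\partial^kw$ for $k\le2$.
\item[(b)] If $w$ is smooth on $M\times(0,\tau]$ and $Lw$ is tame, then so is $w$.
\end{enumerate}
The first is clear. For the second, the Maximum Principle gives $\sup_M|w|\le\sup_M|Lw|$ at each
time. In the coordinates \eqref{eq:scale}, $L$ is uniformly elliptic, and both its coefficients
and $Lw$ are uniformly bounded in every $C^k$. Interior Schauder estimates now give (b).

We show that $Du$ is tame for every $D=X_1\cdots X_m\,\partial_t^{\,l}$, where the $X_a$ are smooth
vector fields on $M$. We use induction on $(l,m)$ in lexicographic order; the case $(0,0)$ is
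known. Since the coordinate fields of our charts extend to $M$, the inductive hypothesis says that
$\partial^k\partial_t^{\,p}u$ is tame whenever $(p,k)<(l,m)$.

Apply $D$ to $g_{i\bar j}=(g_0)_{i\bar j}-t\rho_{i\bar j}+t\,u_{i\bar j}$. The difference
$Dg_{i\bar j}-t\,(Du)_{i\bar j}$ is a linear combination, with coefficients smooth up to $t=0$, of
the function $1$ and terms of the form
$$t\,\partial^k\partial_t^{\,l}u\ \ \text{with }k\le m+1\ \ (\text{absent if }m=0),\qquad
\partial^k\partial_t^{\,l-1}u\ \ (\text{absent if }l=0).$$
These terms are tame by the inductive hypothesis and (a). Thus
\begin{equation}\label{eq:comm}
Dg_{i\bar j}-t\,(Du)_{i\bar j}\quad\text{is tame.}
\end{equation}
Let $D'$ be obtained from $D$ by omitting at least one factor. Then \eqref{eq:comm} holds for $D'$
too, and $D'u$ is tame by induction. So $D'g_{i\bar j}$ is tame by (a).

Finally, apply $D$ to $u=\log\det g-\log\det g_0$. By the chain rule,
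$$Du\,=\,g^{i\bar j}Dg_{i\bar j}+P-D\log\det g_0,$$
where $P$ is a polynomial in the tame functions $g^{i\bar j}$ and $D'g_{i\bar j}$.
By \eqref{eq:comm}, $L(Du)=Du-t\,g^{i\bar j}(Du)_{i\bar j}$ is tame. By (b), so is $Du$.
\end{proof}

By this lemma, each derivative of $u$ is Lipschitz in $t$ on $(0,\tau]$ and converges uniformly as
$t\to0$. So $u$ extends smoothly to $M\times[0,T)$. The same is then true of
$\omega_t=\theta_t(u_t)$, whose value at $t=0$ is the given metric $\omega_0$. This completes the
proof of Theorem \ref{th:1}.

\section{Proof of Theorem \ref{th:2}}

All we need is a barrier for $\tau=T$. It comes from the following K\"ahler version of Kodaira's
lemma, which concerns only the cohomology class. It is due to Demailly--P\u aun
\cite[Theorem 2.12]{DP}, Demailly \cite{De} and Boucksom \cite[Theorem 3.17]{Bo}; see
\cite[Theorem 2.2]{CT} for the combined statement.

\begin{lemm}\label{lem:kodaira}
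Let $\theta$ be a smooth closed real $(1,1)$-form on $M$. Suppose that $[\theta]$ lies in the
closure of the K\"ahler cone and $\int_M\theta^n>0$. Then the base locus $\cS$ of $[\theta]$ is a
proper subvariety. Moreover, there is a function $\varphi\in L^1(M)$, smooth on $M\backslash\cS$
and tending to $-\infty$ along $\cS$, such that $\theta+\ddb\varphi\ge\epsilon\,\omega_0$ for some
$\epsilon>0$.
\end{lemm}

By the definition of $T$ and the assumption $\alpha^n>0$, this applies to $\theta=\omega_0-T\rho$.
Then $\psi=(\varphi-\sup_M\varphi)/T$ is an integrable barrier for $T$, with $U=M\backslash\cS$.

By Lemma \ref{lem:mono}, $u_t-n\log t$ is non-increasing in $t$, so $u_t$ has a pointwise limit
$u_T$ as $t\to T$. By Lemma \ref{lem:main}, $\psi-C\le u_t\le C$, so $u_t\to u_T$ in $L^1(M)$ by
dominated convergence. Consequently, the whole family $\omega_t=\theta_t(u_t)$ converges weakly to
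the closed current
$$\omega_T\,=\,\theta_T(u_T)\in\alpha,$$
which is positive because each $\omega_t$ is.

By Lemma \ref{lem:high}, the functions $u_t$ with $T/2\le t<T$ are bounded in every $C^k$ on compact
subsets of $M\backslash\cS$. Their pointwise convergence is therefore convergence in
$C^\infty_{\rm loc}(M\backslash\cS)$. By Lemma \ref{lem:main}, $\omega_T$ is positive definite on
$M\backslash\cS$. Letting $t\to T$ in \eqref{eq:main} there, we obtain \eqref{eq:limit}.
This proves Theorem \ref{th:2}.

\vskip 0.1in
We remark that $\cS$ cannot be replaced by a smaller closed set. By \cite[Theorem 1.1]{CT}, each
$x\in\cS$ lies on an irreducible subvariety $V$ of some dimension $k>0$ with $\int_V\alpha^k=0$.
Then $\int_V\omega_t^k\to0$, so $\omega_t$ cannot converge uniformly to a K\"ahler metric near $x$.

\end{document}
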